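\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand\e{\mathrm{e}}
\newcommand\I{\mathrm{i}}
\newcommand\rd{\mathrm{d}}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}
\newcommand\dist{\operatorname{dist}}
\newcommand\supp{\operatorname{supp}}
\newcommand\eps\varepsilon
\newcommand\cV{\mathcal V}
\newcommand\cR{\mathcal R}
\newcommand\cN{\mathcal N}
\newcommand\cU{\mathcal U}
\newcommand\cO{\mathcal O}

\title[Complete systems of eigenfunctions]{Schr\"odinger operators with decaying complex potentials and a complete system of eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H=-\Delta+V$ in $L^2(\R^d)$, where $V\in L^p(\R^d)$ is complex, bounded and tends to zero at infinity. For $p>(d+1)/2$ we prove that, for generic $V$, the eigenfunctions belonging to the non-real eigenvalues span a dense subspace of $L^2(\R^d)$, although $\sigma_{\rm ess}(H)=[0,\infty)$. For $p\leq(d+1)/2$ no potential has this property. Under the constraint $\im V\leq0$ the root vectors can be complete if $p>d$, and they cannot if $p<d$ and $d\geq3$.
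\end{abstract}

\maketitle

\section{Introduction}

In the work of Naimark~\cite{Naimark} and Pavlov~\cite{Pavlov}, a Schr\"odinger operator with a rapidly decaying complex potential consists of a continuous part, which resembles the free operator, and a sequence of eigenvalues. B\"ogli~\cite{B} discovered that for $p>d$ an arbitrarily small potential in $L^p(\R^d)$ can produce eigenvalues accumulating at every point of $[0,\infty)$. For $p\leq(d+1)/2$ the eigenvalues lie in a disk whose radius is controlled by $\|V\|_p$, see~\cite{AAD,F1}. B\"ogli and Cuenin~\cite{BC} showed that this bound fails for all larger $p$, contrary to a conjecture of Laptev and Safronov~\cite{LS}. Rates of accumulation are studied in~\cite{DHK,F3,BS,Cu}. These results concern the position and number of the eigenvalues. They do not say how much of the operator the eigenvalues account for, or whether a continuous part has to survive at all.

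Here we answer the last question for every $d\in\N$ and $1\leq p<\infty$. Let $\cV_p$ be the Banach space of complex $V\in L^p(\R^d)\cap L^\infty(\R^d)$ that tend to zero at infinity, with norm $\max\{\|V\|_p,\|V\|_\infty\}$, and let
$$H_V:=-\Delta+V,\qquad \mathcal D(H_V):=W^{2,2}(\R^d).$$
Outside $[0,\infty)$ the spectrum of $H_V$ consists of isolated eigenvalues of finite algebraic multiplicity, the \emph{discrete} eigenvalues. Let $\cR(V)$ be the closed linear span of their root vectors. We call $V$ \emph{complete} if $\cR(V)=L^2(\R^d)$.

\begin{theorem}\label{thm1}
{\rm i)} Let $p>(d+1)/2$. For all $V$ in a dense $G_\delta$ subset of $\cV_p$, the discrete eigenvalues of $H_V$ are non-real and algebraically simple, and their eigenfunctions span a dense subspace of $L^2(\R^d)$. In particular, there are such potentials of arbitrarily small norm.

{\rm ii)} Let $p\leq(d+1)/2$. Then $\cR(V)$ has infinite codimension for every $V\in\cV_p$.
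\end{theorem}

If the imaginary part of the potential has a sign, the exponent of~\cite{B} reappears as the threshold.

\begin{theorem}\label{thm2}
{\rm i)} Let $p>d$. There are complete radial potentials $V\in\cV_p$ of arbitrarily small norm with $\im V\leq0$. Their discrete eigenvalues lie in the open lower half-plane.

{\rm ii)} Let $d\geq3$ and $p<d$. Then no $V\in\cV_p$ with $\im V\leq0$ is complete.
\end{theorem}

The eigenvalues of a complete potential necessarily accumulate at every point of $[0,\infty)$ (Lemma~\ref{accum}). Thus Theorem~\ref{thm2} contains \cite[Theorem~1]{B}, and Theorem~\ref{thm1} implies the failure of the Laptev--Safronov bound found in~\cite{BC}. Moreover, the operators in Theorem~\ref{thm1}~i) have no scattering states. If $H_V\psi=\lambda\psi$, then $\int\psi\,\e^{-\I tH_V}f=\e^{-\I t\lambda}\int\psi f$. Hence \emph{every} non-zero orbit $\e^{-\I tH_V}f$ grows exponentially in at least one time direction.

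The theorems may be compared with the Weyl--von Neumann--Kuroda theorem \cite[Chapter~X]{Kato}, by which a selfadjoint operator acquires a complete system of eigenvectors under a suitable small perturbation outside the trace class. Real potentials are far less effective. For $d=1$ they can create pure point spectrum if $p>2$, but not if $p\leq2$, see~\cite{KLS,DK}. In higher dimensions Becker and Yang~\cite{BY} recently obtained pure point spectrum under Simon's weighted $L^2$ condition, while for $d\geq3$ and $p<d$ Cook's method shows that absolutely continuous spectrum persists. For dissipative operators on the half-line, Romanov~\cite{Rom} proved that a non-integrable imaginary part makes the absolutely continuous subspace trivial; this does not by itself give completeness. We know of no earlier completeness result for the discrete eigenvalues of a decaying potential.

The proof of Theorem~\ref{thm1}~i) uses Baire's theorem, as in~\cite{Simon}, and duality. No eigenvalue is ever located. There are two steps.
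\begin{enumerate}
\item[(I)] A vector $G$ annihilates $\cR(V)$ precisely if $(H_V-z)^{-1}G$ has no poles. For a dense set of compactly supported $V_0$, such a vector is zero as soon as certain matrix elements of $(H_{V_0}-z)^{-1}G$ continue holomorphically across $(0,\infty)$ (Section~\ref{sec.compact}).
\item[(II)] We lay a weak waveguide across the support of $V_0$, amplifying on one side and absorbing on the other. It carries approximate eigenfunctions that are holomorphic in $z$ across the real axis. They force the continuation required in~(I) (Section~\ref{sec.guide}).
\end{enumerate}
Section~\ref{sec.Lp} contains general estimates. Section~\ref{sec.diss} treats Theorem~\ref{thm2} and the case $d=1$, where an absorbing ball replaces the waveguide.

Several tools come from earlier work. The parabolic proportions of the waveguide are those of~\cite{IJ,FS,BC}. The approximate eigenfunctions are of the type found by Davies~\cite{Davies}. That small generic perturbations reduce a large resolvent norm is an idea of Hager~\cite{Hager} and Sj\"ostrand~\cite{Sj}. Long imaginary steps and Cartan estimates were used for complex eigenvalues in~\cite{BS,Cu}, and contour integrals with a weight that compensates resolvent growth are classical, see~\cite{LM}.

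We write $R_V(z):=(H_V-z)^{-1}$, $\|\cdot\|$ for the $L^2$ and operator norms, $\chi_S$ for characteristic functions, and $B(z,r)$ for open disks and balls. The pairing $(f,G):=\int fG$ is \emph{bilinear}; the operator $H_V$ and its Riesz projections are symmetric with respect to it. Therefore the annihilator
$$\cN(V):=\{G\in L^2(\R^d):(f,G)=0\text{ for all }f\in\cR(V)\}$$
consists of those $G$ for which $R_V(z)G$ extends holomorphically to $\C\setminus[0,\infty)$. We use the same symbol for the extension. Positive constants $c,C$ may change from line to line and never depend on the small parameter $g$. For the limiting absorption principle, Kato smoothness and Rellich's uniqueness theorem we refer to~\cite{Yafaev}.

\section{Schr\"odinger operator with potential in $L^p(\R^d)$}\label{sec.Lp}

Fix $p$ and an integer $n\geq2+\max\{p,d,2\}$.

\begin{lemma}\label{apriori}
For every $C_0\geq1$ there is $C$ with the following property. If $\|V\|_{\cV_p}\leq C_0$, $|z|\leq C_0$, $\im z\neq0$, and $R_V(\cdot)G$ has no pole in $B(z,|\im z|/2)$, then
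$$\|R_V(z)G\|\leq\exp\big(C|\im z|^{-n}\big)\|G\|.$$
\end{lemma}

\begin{proof}
We may assume $\im z>0$ and $\|G\|=1$. Put $m:=n-2$ and $z_0:=\re z+2\I C_0$. The disk $B_0:=B(z_0,2C_0-\im z/2)$ contains $B(z,\im z/2)$. By the Kato--Seiler--Simon inequality, $K(\zeta):=VR_0(\zeta)$ has Schatten norm $\|K(\zeta)\|_{\mathfrak S_m}\leq C/\im z$ on $B_0$. Let $D:=\det_m(I+K)$. Both $|D|$ and $|D|\,\|(I+K)^{-1}\|$ are at most $\exp(C+C\|K\|_{\mathfrak S_m}^m)$, see~\cite[Section~XI.9]{DS}. With $M:=C(\im z)^{-m}$ this gives
$$\log_+\|R_V(\zeta)\|\leq M-\log|D(\zeta)|,\qquad\zeta\in B_0.$$
Since $\|K(z_0)\|\leq1/2$, the product formula for $D$ yields $\log|D(z_0)|\geq-M$. As $\log|D|$ is subharmonic, $\int_{B_0}\log_+\|R_V\|\leq CM$. Now apply the sub-mean value inequality to $\log\|R_V(\cdot)G\|$ on $B(z,\im z/2)$.
\end{proof}

With an interval $[E_1,E_2]\subset(0,\infty)$ we associate a rhombus and a weight,
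\begin{align*}
\Omega&:=\{z:|\arg(z-E_1)|<\vartheta,\ |\arg(E_2-z)|<\vartheta\},\\
w(z)&:=\exp\big(-(z-E_1)^{-n-1}-(E_2-z)^{-n-1}\big).
\end{align*}
The angle $0<\vartheta\leq\pi/(4n+4)$ can be taken as small as we like. The function $w$ is continuous on $\overline\Omega$ and has no zero in $\Omega$, and
\begin{equation}\label{weight}
|w(z)|\leq\exp\big(-c|\im z|^{-n-1}\big),\qquad z\in\partial\Omega.
\end{equation}

\begin{lemma}\label{accum}
Let $V\in\cV_p$. If some point of $[0,\infty)$ is not an accumulation point of discrete eigenvalues, then $\cR(V)$ has infinite codimension.
\end{lemma}

\begin{proof}
Choose $[E_1,E_2]$ with a complex neighbourhood free of discrete eigenvalues, and take $\vartheta$ small. By Lemma~\ref{apriori} and~\eqref{weight}, the integral $T_V:=\int_{\partial\Omega}w(z)R_V(z)\,\rd z$ converges in norm. For a root vector $\psi$ of a discrete eigenvalue, $R_V(z)\psi$ is rational with its pole outside $\overline\Omega$, so $T_V\psi=0$. The difference $T_V-T_0$ is compact, whereas $T_0=-2\pi\I\,(w\chi_{(E_1,E_2)})(-\Delta)$ is not. Hence $T_V$ has infinite rank and vanishes on $\cR(V)$.
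\end{proof}

The next lemma turns approximate continuations across the real axis into exact ones.

\begin{lemma}\label{glue}
For a sequence $g\searrow0$ let $F_g$ be holomorphic near $\overline\Omega\setminus\R$, and let $\Phi_g$ be holomorphic near $\overline\Omega\cap\{|\im z|\leq g/2\}$. Suppose that on these sets
$$|F_g(z)|\leq\exp(C|\im z|^{-n}),\qquad|\Phi_g(z)|\leq\exp(Cg^{-n}).$$
If $F_g\to F$ pointwise on $\overline\Omega\setminus\R$, and $F_g-\Phi_g\to0$ uniformly on $\overline\Omega\cap\{|\im z|=g/2\}$, then $F$ extends holomorphically to $\Omega$.
\end{lemma}

\begin{proof}
Fix $z_0\in\Omega\setminus\R$ and cut $\Omega$ along $\im z=\pm g/2$. Apply Cauchy's formula to $wF_g$ on the two outer pieces and to $w\Phi_g$ on the middle piece, and add. The total contribution of the cuts tends to zero. By~\eqref{weight}, so does that of $\partial\Omega\cap\{|\im z|\leq g/2\}$. Dominated convergence gives
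$$w(z_0)F(z_0)=\frac1{2\pi\I}\int_{\partial\Omega}\frac{w(z)F(z)}{z-z_0}\,\rd z,$$
and the right hand side is holomorphic in $\Omega$.
\end{proof}

For $f\in L^2(\R^d)$ and $\eps>0$ put
$$\cU(f,\eps):=\{V\in\cV_p:\dist(f,\cR(V))<\eps\}.$$
This set is open, because Riesz projections for fixed contours are norm continuous in $V$. Suppose that $V_g\to V_0$ in $\cV_p$ and $V_g\notin\cU(f,\eps)$. Then there are $G_g\in\cN(V_g)$ with $\|G_g\|\leq1$ and $(f,G_g)\geq\eps$. Along a subsequence, $G_g$ converges weakly to some $G$, and the norm convergence of resolvents and Riesz projections implies
\begin{equation}\label{limit}
G\in\cN(V_0),\quad(f,G)\geq\eps,\quad R_{V_g}(z)G_g\stackrel{w}{\to}R_{V_0}(z)G\quad\text{for }z\notin\sigma(H_{V_0}).
\end{equation}
To prove density we shall choose $V_g$ so that this leads to a contradiction.

\section{Schr\"odinger operator with compactly supported potential}\label{sec.compact}

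A bounded, compactly supported potential $V$ on $\R^\nu$ is called \emph{regular} if $\langle x\rangle^{-2}R_V(z)\langle x\rangle^{-2}$ exists and is uniformly bounded for $0<\dist(z,[0,\infty))<\delta$, for some $\delta>0$. In this case there are only finitely many discrete eigenvalues. Moreover, for every ball $B\supset\supp V$ the identity $(I+\chi_BR_0V)^{-1}=I-\chi_BR_VV$ shows that $I+\chi_BR_0(E\pm\I0)V$ is invertible for $E>0$. Hence $\chi_BR_V\chi_B$ has continuous boundary values on $(0,\infty)$.

\begin{lemma}\label{regular}
Let $q$ be bounded and compactly supported, with $\int q\neq0$. Then $\tau q$ is regular for almost every $\tau\in\C$. If $q$ is real, then $\tau q$ is regular for all but countably many $\tau\in\R$.
\end{lemma}

\begin{proof}
We use $R_{\tau q}=R_0(I+\tau qR_0)^{-1}$ in the weighted spaces. Large $|z|$ is covered by a Neumann series. As $z\to0$,
$$R_0(z)=\gamma(z)\Pi+R^{(0)}+o(1),$$
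where $\Pi f$ is the constant function $\int f$, the operator $qR^{(0)}$ is compact, $\gamma=0$ for $\nu\geq3$, and $|\gamma(z)|\to\infty$ for $\nu\leq2$; see~\cite{JN,Yafaev}. For $\nu\geq3$ this gives the bound near $0$ for $\tau$ outside a countable set. For $\nu\leq2$ write $I+\tau qR_0$ in block form with respect to the rank one projection $\Pi':=q\Pi/\int q$. The scalar block is $\tau\gamma\int q+\cO(1)$, and the other blocks converge. For $\tau\neq0$ outside a countable set the second diagonal block has an invertible limit. Then $(I+\tau qR_0)^{-1}=\cO(1)$ and $\Pi'(I+\tau qR_0)^{-1}=\cO(|\gamma|^{-1})$. Since $\Pi=\Pi\Pi'$, the bound near $0$ follows again.

It remains to invert $I+\tau qR_0(E\pm\I0)$ for $E>0$. For real $\tau q$ this is always possible, by Rellich's theorem. In general, a regularised determinant of $I+\tau qR_0(k^2)\chi_B$ continues from $\im k>0$ to a holomorphic function of $(\tau,k)$ near $\C\times(\R\setminus\{0\})$, equal to $1$ for $\tau=0$. By the Weierstrass preparation theorem, the $\tau$ for which it vanishes at some real $k\neq0$ form a countable union of analytic arcs and points.
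\end{proof}

Let $V_0$ be regular on $\R^d$, let $B\supset\supp V_0$ be a ball and $G\in L^2(\R^d)$. Then
\begin{equation}\label{local}
\chi_BR_{V_0}(z)G=\big(I-\chi_BR_{V_0}(z)V_0\big)\chi_BR_0(z)G.
\end{equation}
By local Kato smoothness of $\chi_B$, this function has boundary values in $L^2([E_1,E_2];L^2(B))$ from both half-planes, and they depend continuously on $G$. So the jump
$$J_G(E):=R_{V_0}(E+\I0)G-R_{V_0}(E-\I0)G\in L^2_{\rm loc}(\R^d)$$
is defined for almost every $E>0$. It solves $(-\Delta+V_0-E)J_G(E)=0$.

\begin{lemma}\label{liouville}
If $V_0$ is regular, $G\in\cN(V_0)$ and $J_G=0$ almost everywhere, then $G=0$.
\end{lemma}

\begin{proof}
By Morera's theorem, $u(z):=\chi_BR_{V_0}(z)G$ extends holomorphically to $\C\setminus\{0\}$. For small and for large $|z|$, \eqref{local} gives $\|u(z)\|\leq C\|R_0(z)G\|\leq C/|\im z|$. Averaging the subharmonic function $\|u\|^{1/2}$ over $B(z,|z|/2)$ improves this to $\|u(z)\|\leq C/|z|$. Thus $zu(z)$ is constant. The constant is zero, because $zR_0(z)\to0$ strongly as $z\nearrow0$. Since $B$ can be arbitrarily large, $G=0$.
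\end{proof}

The waveguide will test the jump only against the following solutions of the free equation. For $d\geq2$ write $x=(x_1,y)\in\R\times\R^{d-1}$ and put, with the principal square root,
\begin{equation}\label{balpha}
b_\alpha(x,z):=(-\I\partial_\eta)^\alpha\,\e^{\I(x_1\sqrt{z-|\eta|^2}+\eta\cdot y)}\Big|_{\eta=0}
=\sum_{s=0}^{|\alpha|}\frac1{s!}\big(\partial_z^s\e^{\I x_1\sqrt z}\big)\Delta_y^sy^\alpha .
\end{equation}
We call $V_0$ \emph{admissible} if it is regular and $V_0=q+v\chi_{B_1}$, where $0<|v|\leq1$, $B_1$ is a closed ball of radius one, and $q$ is supported in a closed ball $B_2$ disjoint from $B_1$. By Lemma~\ref{regular}, admissible potentials are dense in $\cV_p$.

If $Y$ is a homogeneous harmonic polynomial of degree $l$ on $\R^\nu$, the regular solution of $-\Delta u=\zeta u$ with this angular dependence is
\begin{equation}\label{bessel}
Y(x)\,\mathsf j_l(|x|,\zeta),\qquad \mathsf j_l(r,\zeta):=\sum_{s\geq0}\frac{\Gamma(l+\nu/2)\,(-\zeta r^2/4)^s}{s!\,\Gamma(s+l+\nu/2)}.
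\end{equation}

\begin{lemma}\label{unique}
Let $d\geq2$, let $V_0$ be admissible and $G\in\cN(V_0)$. If $(V_0b_\alpha(\cdot,E),J_G(E))=0$ for all $\alpha\in\N_0^{d-1}$ and almost every $E>0$, then $G=0$.
\end{lemma}

\begin{proof}
Fix such an $E$ and write $J:=J_G(E)$. The real analytic function $\xi\mapsto(\e^{\I\xi\cdot x},V_0J)$ on the connected sphere $|\xi|^2=E$ vanishes to infinite order at one point, hence identically. By Rellich's theorem and analyticity, $R_0(E+\I0)V_0J$ vanishes on the connected set $\R^d\setminus(B_1\cup B_2)$. The function
$$u:=J+R_0(E+\I0)V_0J$$
solves $-\Delta u=Eu$ on $\R^d$ and has the same Cauchy data on $\partial B_1$ as $J$. Inside $B_1$ we have $-\Delta J=(E-v)J$. Expand both functions in spherical harmonics about the centre of $B_1$. If $u$ has a non-zero component of degree $l$, Green's formula gives
$$v\int_0^1\mathsf j_l(r,E)\,\mathsf j_l(r,E-v)\,r^{2l+d-1}\,\rd r=0.$$
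The integral is entire in $E$. It is non-zero at $E=0$, since $|\mathsf j_l(r,-v)-1|<1/2$ by~\eqref{bessel}. So, apart from countably many $E$, we obtain $u=0$, and then $J=0$ by regularity. Lemma~\ref{liouville} finishes the proof.
\end{proof}

\section{Schr\"odinger operator with a waveguide}\label{sec.guide}

Let $d\geq2$ and $p>(d+1)/2$. We fix an admissible $V_0$ and an integer $j\geq2$. Let $\Omega$ be a rhombus over $[1/j,j]$ whose closure contains no discrete eigenvalue of $H_{V_0}$. Constants may depend on these data. We begin with the cross-section of the guide.

\begin{lemma}\label{well}
There is $W_0>0$ such that $W:=-W_0\chi_{B(0,1)}$ is regular on $\R^{d-1}$ and the following holds. For every $|\alpha|\leq j$, some linear combination $\psi$ of eigenfunctions of $h:=-\Delta_y+W$ with negative eigenvalues satisfies $\psi(y)=y^\alpha+\cO(|y|^{j+1})$ at $y=0$.
\end{lemma}

\begin{proof}
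By the min-max principle, for large $W_0$ each angular sector of degree $l\leq j$ contains $j+1$ distinct negative eigenvalues $\mu$. Lemma~\ref{regular} allows us to choose such a $W_0$ with $W$ regular. In the unit ball the eigenfunctions are $Y(y)\mathsf j_l(|y|,W_0+\mu)$. By~\eqref{bessel} and Vandermonde's determinant, their combinations include $Y(y)|y|^{2s}+\cO(|y|^{j+1})$ for $0\leq s\leq j$. These leading terms span all polynomials of degree at most $j$.
\end{proof}

For small $g>0$ define
$$L:=\log(1/g),\qquad N:=\lceil L^{4d+14}\rceil,\qquad\ell:=N/g,\qquad\omega:=gN^5.$$
Put $W_\omega(y):=\omega W(\sqrt\omega\,y)$, and let $\chi(y)$ be the characteristic function of $\{\sqrt\omega\,|y|<N\}$. Our potential is
\begin{equation}\label{Vg}
\begin{aligned}
V_g&:=\tau V_0+\chi_{[-2\ell,2\ell]}(x_1)W_\omega(y)+a_t(x_1)\chi(y),\\
a_t(x_1)&:=-\I g\tanh(gx_1)\chi_{[-\ell,\ell]}(x_1)+t\chi_{[0,1]}(x_1),
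\end{aligned}
\end{equation}
with complex parameters
\begin{equation}\label{param}
|t|\leq\e^{-L^2},\qquad|\tau-1|\leq g.
\end{equation}
The term with $t$ acts as a very weak mirror. We have
$$\|V_g-V_0\|_\infty\leq C\omega,\qquad\|V_g-V_0\|_p^p\leq C\omega^p\ell\,(N/\sqrt\omega)^{d-1}\leq L^Cg^{\,p-\frac{d+1}2}.$$
Hence $V_g\to V_0$ in $\cV_p$. This is the only place where $p>(d+1)/2$ is needed.

The following estimate is the core of the proof. It replaces the power $g^{-n}$ from Lemma~\ref{apriori} by a quantity much smaller than $N$.

\begin{lemma}\label{key}
For every sufficiently small $g$ there are $t,\tau$ satisfying~\eqref{param} such that
$$\|R_{V_g}(z)G\|\leq\exp(L^{4d+13})\|G\|$$
for all $G\in\cN(V_g)$ and all $z$ with $\re z\in[1/j,j]$ and $|\im z|=g/2$.
\end{lemma}

\begin{proof}
We use Cartan's estimate \cite[Lecture~11]{Levin} in the following form. If $F$ is holomorphic in $B(0,4)$, $|F|\leq\e^M$ with $M\geq1$, and $\max_{|t|\leq1}|F(t)|\geq1$, then the set $\{|t|\leq2:|F(t)|<\e^{-\lambda M}\}$ has area at most $C\e^{-c\lambda}$, with absolute constants. We always take $\lambda=L^4$, so that this area is less than $\e^{-L^3}$.

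In Steps 1--4 we fix a point $z$ of
$$\Sigma:=\{z:\dist(\re z,[1/j,j])\leq g,\ g/4\leq|\im z|\leq3g/4\}.$$
All constants are uniform in $z$.

\emph{Step 1: A single mode.} Let $\mu$ be a negative eigenvalue of $h$ and $\zeta:=z-\omega\mu$. We claim that, in $L^2(\R)$,
\begin{equation}\label{1d}
\|(-\partial_x^2+a_t-\zeta)^{-1}\|\leq\e^{CL^4}
\end{equation}
for all $|t|\leq2$ outside a set of area $\e^{-L^3}$.

Let $k$ and $\kappa_\pm$ be the square roots of $\zeta$ and $\zeta\pm\I g$ in the upper half-plane. Their moduli are comparable to $1$ and their imaginary parts to $g$. Let $\rho$ be the continuous piecewise linear function with $\rho(0)=0$, slope $\im\kappa_\pm$ for $0<\pm x<\ell$, and slope $\im k$ for $|x|>\ell$. For $|t|\leq4$, the difference between $a_t$ and $-\I g\operatorname{sgn}(x)\chi_{[-\ell,\ell]}$ is bounded in $L^1(\R)$. By Gronwall's inequality, the transfer matrix of $-u''+a_tu=\zeta u$ between $x$ and $x'$ has norm at most $C\e^{|\rho(x)-\rho(x')|}$. The solutions $u_\pm$ equal to $\e^{\I k(|x|-\ell)}$ for $\pm x\geq\ell$ therefore satisfy
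\begin{equation}\label{upper}
|u_-(x)|\leq C\e^{\rho(x)-\rho(-\ell)},\qquad|u_+(x)|\leq C\e^{\rho(\ell)-\rho(x)},\qquad x\in\R.
\end{equation}

On $[-\ell,-L/g]$ the function $a_t-\I g$ has $L^1$ norm at most $g^2$. So at $x=-L/g$ we have
$$u_-(x)=\e^{-\I\kappa_-(x+\ell)}\Big(\frac{\kappa_-+k}{2\kappa_-}+\cO(\e^{-cN})+\cO(g^2)\Big).$$
Here $|\kappa_-+k|\geq cg$, since $|\kappa_-^2-k^2|=g$. Passing from $-L/g$ to $0$ costs at most a power of $g$. The same argument applies to $u_+$. Thus the Cauchy data $\xi_-$ of $u_-$ at $0$ and $\xi_+$ of $u_+$ at $1$, which are independent of $t$, obey
\begin{equation}\label{lower}
|\xi_-|\,|\xi_+|\geq g^C\e^{\rho(\ell)-\rho(-\ell)}.
\end{equation}

Write $\xi_-=|\xi_-|(\beta_1,\beta_2)$, $\xi_+=|\xi_+|(\gamma_1,\gamma_2)$ and $\sigma^2=\zeta-t$. The Wronskian of $u_-$ and $u_+$ equals $|\xi_-||\xi_+|F(t)$, where $F$ is entire and, for $|t|\leq4$,
$$F(t)=(\beta_1\gamma_2-\beta_2\gamma_1)\cos\sigma+\beta_2\gamma_2\frac{\sin\sigma}\sigma+\beta_1\gamma_1\sigma\sin\sigma+\cO(g).$$
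The three functions of $t$ are linearly independent, and their coefficients cannot all vanish for unit vectors $\beta,\gamma$. By compactness, $\max_{|t|\leq1}|F|\geq c$. Cartan's estimate gives $|F(t)|\geq\e^{-CL^4}$ outside a set of area $\e^{-L^3}$. By~\eqref{upper} and~\eqref{lower}, the Green function is then bounded by $\e^{CL^4}\e^{-cg|x-x'|}$. This proves~\eqref{1d}.

In Steps 2--4 we assume that $|t|\leq\e^{-L^2}$ and that~\eqref{1d} holds for each of the finitely many $\mu$.

\emph{Step 2: The infinite guide.} Let $S_\infty:=-\Delta+W_\omega(y)$ and $q:=a_t\chi$. Let $P$ be the projection, acting in $y$, onto the negative spectral subspace of $-\Delta_y+W_\omega$, and let $Q:=I-P$. The eigenfunctions decay exponentially, so $\|(1-\chi)P\|\leq C\e^{-cN}$. Up to an operator of this size, $S_\infty+q$ is the direct sum of $S_\infty+a_t$ on the range of $P$ and $S_\infty+QqQ$ on the range of $Q$. The first summand is controlled by~\eqref{1d}.

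For the second put $T:=(S_\infty-z)^{-1}Q$. The Fourier transform in $x_1$, scaling in $y$ and the regularity of $W$ give
$$\|\chi T\chi\|\leq\frac{CN^4}\omega\sup_{\zeta\notin\R}\big\|\langle y\rangle^{-2}(h-\zeta)^{-1}\chi_{[0,\infty)}(h)\langle y\rangle^{-2}\big\|\leq\frac C{gN}.$$
As $|a_t|\leq2g$, the resolvent $T-T\chi(I+a_t\chi T\chi)^{-1}a_t\chi T$ of the second summand exists and has norm $\cO(1/g)$. Since $N/L^4\to\infty$, we conclude that $\|(S_\infty+q-z)^{-1}\|\leq\e^{CL^4}$.

\emph{Step 3: The finite guide.} Let $S:=-\Delta+\chi_{[-2\ell,2\ell]}(x_1)W_\omega(y)$. Both $S$ and $S_\infty$ are selfadjoint, and the supports of $q$ and $S-S_\infty$ are at distance at least $\ell$. The Combes--Thomas estimate, with decay rate $c|\im z|$, and the resolvent identity yield
$$\|q(S-z)^{-1}-q(S_\infty-z)^{-1}\|\leq C\e^{-cN}.$$
By Step 2, the operator $I+q(S_\infty-z)^{-1}$ has the inverse $I-q(S_\infty+q-z)^{-1}$, of norm at most $\e^{CL^4}$. Hence $I+q(S-z)^{-1}$ is invertible with a bound of the same form. It follows that
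$$R:=(S+q-z)^{-1}\quad\text{exists and}\quad\|R\|\leq\e^{CL^4}.$$

\emph{Step 4: Adding $\tau V_0$.} Let $B\supset\supp V_0$ be a ball, $B'$ the concentric ball of twice the radius, and $K:=V_0R\chi_B$. We claim that
\begin{equation}\label{rank}
K=K_0+K_1,\qquad\|K_0\|\leq1/8,\qquad\operatorname{rank}K_1\leq CL^{4d+4}.
\end{equation}
Let $R'$ be the resolvent obtained by restricting the potential of $S+q$ to $B'$. This potential is $\cO(\omega)$. So, by the free limiting absorption principle and a Neumann series, $R'\chi_B$ is uniformly bounded from $L^2$ to $W^{1,2}(B')$. The $s$-th singular value of $V_0R'\chi_B$ is therefore $\cO(s^{-1/d})$.

The operator $\chi_{B'}(R-R')\chi_B$ has norm at most $\e^{CL^4}$ and maps into the space of solutions of $(S+q-z)u=0$ in $B'$. Factor the restriction of such solutions from $L^2(B')$ to $L^2(B)$ into $m$ restrictions between equally spaced balls. By Caccioppoli's inequality the $s$-th singular value of each factor is at most $Cms^{-1/d}$, which is at most $1/2$ for $s\geq(2Cm)^d$. Thus the restriction is within $2^{-m}$ of an operator of rank $\cO(m^{d+1})$. Taking $m$ to be a large multiple of $L^4$ proves~\eqref{rank}.

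For $|\tau|\leq4$ write $I+\tau K=(I+\tau K_0)(I+K_2)$ with $K_2:=\tau(I+\tau K_0)^{-1}K_1$, and let $D(\tau):=\det(I+K_2)$. Then $D(0)=1$, and both $|D|$ and $|D|\,\|(I+K_2)^{-1}\|$ are at most
$$(1+\|K_2\|)^{\operatorname{rank}K_1}\leq\exp(CL^{4d+8}).$$
Now use Cartan's estimate and the formula $R_{V_g}(z)=R-\tau R\chi_B(I+\tau K)^{-1}V_0R$. For all $|\tau|\leq2$ outside a set of area $\e^{-L^3}$ we obtain
\begin{equation}\label{good}
\|R_{V_g}(z)\|\leq\exp(CL^{4d+12}).
\end{equation}

\emph{Step 5: Choice of $t$ and $\tau$.} For each $z\in\Sigma$, the proportion of pairs $(t,\tau)$ in~\eqref{param} for which~\eqref{good} fails is at most $C\e^{2L^2-L^3}$. By Fubini's theorem there is a pair for which~\eqref{good} holds for all $z\in\Sigma$ outside a set of area $\e^{-L^2}$.

Let $G\in\cN(V_g)$ with $\|G\|=1$. The function $\log\|R_{V_g}(\cdot)G\|$ is subharmonic, and by Lemma~\ref{apriori} it is at most $Cg^{-n}$ throughout $\Sigma$. For $z$ as in the statement, its mean over $B(z,g/4)\subset\Sigma$ is at most
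$$CL^{4d+12}+Cg^{-n-2}\e^{-L^2}\leq L^{4d+13}.$$
This proves the lemma.
\end{proof}

From now on $t$ and $\tau$ are those of Lemma~\ref{key}. Next we construct the approximate eigenfunctions.

\begin{lemma}\label{modes}
Let $|\alpha|\leq j$. There are functions $b_g(z)\in W^{2,2}(\R^d)$ and $r_g(z)\in L^2(\R^d)$, holomorphic in $z$ near $\overline\Omega$, such that $r_g(z)\to V_0b_\alpha(\cdot,z)$ in $L^2(\R^d)$ uniformly on $\overline\Omega$, and
$$\|b_g(z)\|\leq g^{-C},\qquad\|(H_{V_g}-z)b_g(z)-r_g(z)\|\leq\e^{-cN}$$
for $z\in\overline\Omega$ with $|\im z|\leq g/2$.
\end{lemma}

\begin{proof}
Let $z$ vary in a small fixed neighbourhood of $\overline\Omega$. With principal square roots define
$$\kappa_{-1}:=\sqrt z,\qquad\kappa_{m+1}(x):=\sqrt{z+\I g\tanh(gx)+\I\kappa_m'(x)}.$$
The function $\tanh(gx)$ is uniformly bounded for $|\im x|\leq1/g$. Induction and Cauchy's estimate show that, for $0\leq m\leq N$, the function $\kappa_m$ is holomorphic for $|\im x|<(1-\frac m{2N})/g$ and satisfies there
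$$|\kappa_m-\kappa_{m-1}|\leq Cg\,(CNg)^m.$$
In particular, $\kappa_N=\kappa_0+\cO(Ng^2)$. On the real line, $\varphi(x,z):=\exp(\I\int_0^x\kappa_N)$ satisfies
\begin{equation}\label{wkb}
-\varphi''-(\I g\tanh(gx)+z)\varphi=\I(\kappa_{N-1}'-\kappa_N')\varphi=\cO(\e^{-N})\varphi.
\end{equation}
If $|\im z|\leq g/2$, then $\pm\im\kappa_N(x)\geq cg$ for $\pm x\geq1/g$, because $\tanh1>1/2$. Also $\im\kappa_N=\cO(g)$ everywhere. For such $z$, therefore,
\begin{equation}\label{decay}
|\varphi|+|\varphi'|\leq C\e^{-cg|x|}.
\end{equation}

Take $\psi=\sum_m\psi_m$ from Lemma~\ref{well}, where $h\psi_m=\mu_m\psi_m$. Let $\theta\in C_0^\infty(-1,1)$ be equal to $1$ on $[-\frac12,\frac12]$. Set
\begin{align*}
b_g(z)&:=\omega^{-|\alpha|/2}\,\theta(x_1/\ell)\sum_m\varphi(x_1,z-\omega\mu_m)\,\psi_m(\sqrt\omega\,y),\\
r_g(z)&:=\big(\tau V_0+t\chi_{[0,1]}(x_1)\chi(y)\big)b_g(z).
\end{align*}
The bound for $\|b_g\|$ follows from~\eqref{decay}. The difference $(H_{V_g}-z)b_g-r_g$ consists of the error in~\eqref{wkb}, terms with derivatives of $\theta$, and $a_0(\chi-1)b_g$. By~\eqref{decay} and the exponential decay of $\psi_m$, each has norm at most $g^{-C}\e^{-cN}$. The power of $g$ is absorbed by decreasing $c$.

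It remains to find the limit of $r_g$. The term with $t$ is $\cO(g^{-C}\e^{-L^2})$ on all of $\overline\Omega$. Put $\psi^\omega(y):=\omega^{-|\alpha|/2}\psi(\sqrt\omega\,y)$. Since $h=-\Delta_y-W_0$ near $y=0$, Taylor's formula in $z$ gives, for $x$ in a bounded set,
$$b_g(z)=\sum_{s=0}^{|\alpha|}\frac1{s!}\,\partial_z^s\varphi(x_1,z)\,(\Delta_y+\omega W_0)^s\psi^\omega(y)+\cO(\omega).$$
On such a set $\psi^\omega\to y^\alpha$ with all derivatives, and $\varphi\to\e^{\I x_1\sqrt z}$ with all $z$-derivatives. By~\eqref{balpha}, $b_g\to b_\alpha$ uniformly on $\supp V_0\times\overline\Omega$.
\end{proof}

The last lemma of this section holds in every dimension.

\begin{lemma}\label{simple}
Let $\Lambda\subset\C\setminus[0,\infty)$ be compact. The set of $V\in\cV_p$ whose eigenvalues in $\Lambda$ are non-real and algebraically simple is open and dense.
\end{lemma}

\begin{proof}
Openness follows from the continuity of finite systems of eigenvalues. Given $V$, surround its eigenvalues in $\Lambda$ by small circles. In a small open neighbourhood of $V$, choose $V'$ so that the number of distinct eigenvalues inside the circles is maximal and, subject to this, the sum of their geometric multiplicities is minimal. For $q\in\cV_p$ and small $s\in\C$, each of these eigenvalues $\lambda(s)$ of $H_{V'+sq}$ keeps both multiplicities. So $\lambda(s)$ and its eigenspace are holomorphic in $s$. Differentiating the eigenvalue equation gives
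$$(q\psi,\psi)=\lambda'(0)(\psi,\psi)$$
for every eigenfunction $\psi$ at $s=0$. We can choose $q$ so that the left hand side is non-zero. Hence $(\psi,\psi)\neq0$ for every eigenfunction. This excludes an eigenspace of dimension at least two, on which a complex quadratic form has a non-trivial zero. It also excludes a Jordan chain, since $\psi=(H_{V'}-\lambda)\phi$ implies $(\psi,\psi)=0$. Thus the eigenvalues are simple. They are non-constant holomorphic functions of the potential, so a further small perturbation makes them non-real.
\end{proof}

We now combine the lemmas.

\begin{proof}[Proof of Theorem~{\rm\ref{thm1}}]
i) By Baire's theorem, Lemma~\ref{simple} and the separability of $L^2(\R^d)$, it suffices to show that each $\cU(f,\eps)$ is dense. For $d=1$ this follows from Lemma~\ref{regular} and Lemma~\ref{ball} below. Let $d\geq2$, and suppose that some admissible $V_0$ is not in the closure of $\cU(f,\eps)$.

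Fix $j\geq2$ and let $V_g$ be given by~\eqref{Vg} and Lemma~\ref{key}. For small $g$ we have $V_g\notin\cU(f,\eps)$, so there are $G_g$ and $G$ as in~\eqref{limit}. For $|\alpha|\leq j$ define
$$F_g(z):=\big(r_g(z),R_{V_g}(z)G_g\big),\qquad\Phi_g(z):=\big(b_g(z),G_g\big).$$
Since $G_g\in\cN(V_g)$, the function $F_g$ has no poles. Lemmas~\ref{apriori} and~\ref{modes} give the bounds required in Lemma~\ref{glue}. On $\overline\Omega\cap\{|\im z|=g/2\}$, Lemmas~\ref{key} and~\ref{modes} yield
$$|\Phi_g-F_g|=\big|\big((H_{V_g}-z)b_g-r_g,\,R_{V_g}(z)G_g\big)\big|\leq\exp(-cN+L^{4d+13})\longrightarrow0.$$
By Lemma~\ref{glue}, the limit $F(z)=(V_0b_\alpha(\cdot,z),R_{V_0}(z)G)$ extends holomorphically across $(1/j,j)$. Hence $G$ belongs to
$$\cN_j:=\big\{G\in\cN(V_0):(V_0b_\alpha(\cdot,E),J_G(E))=0\text{ for }|\alpha|\leq j\text{ and a.e. }E\in[1/j,j]\big\}.$$
The $\cN_j$ are decreasing closed subspaces, and each contains a vector with $\|G\|\leq1$ and $(f,G)\geq\eps$. By weak compactness, so does their intersection. This contradicts Lemma~\ref{unique}.

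ii) Here $V\in L^{(d+1)/2}(\R^d)$. By~\cite{AAD} for $d=1$ and~\cite{F1} for $d\geq2$, every discrete eigenvalue satisfies $|\lambda|^{1/2}\leq C\int|V|^{(d+1)/2}$. So Lemma~\ref{accum} applies.
\end{proof}

\section{Dissipative Schr\"odinger operator}\label{sec.diss}

For $p>d$ we can afford to absorb in all directions. We now put
$$L:=\log(1/g),\qquad\ell:=L^2/g,\qquad V_g:=V_0-\I g\chi_{B(0,\ell)},$$
so that $V_g\to V_0$ in $\cV_p$. By a \emph{sector} we mean the space of $L^2$ functions $|x|^{-(d-1)/2}u(|x|)Y(x/|x|)$ with a fixed real normalised spherical harmonic $Y$.

\begin{lemma}\label{ball}
Let $p>d$ and let $V_0$ be regular. Assume either that $V_0$ is radial and $f$ lies in a sector, or that $d=1$ and $f\in L^2(\R)$. Then $\dist(f,\cR(V_g))\to0$ as $g\to0$.
\end{lemma}

\begin{proof}
Otherwise we obtain $G_g$ and $G\neq0$ as in~\eqref{limit}. In the radial case we may project $G_g$ onto the sector of $f$. Let $\Omega$ be a thin rhombus over an arbitrary interval $[E_1,E_2]\subset(0,\infty)$. Let $\zeta\in\overline\Omega$ with $|\im\zeta|=g/2$, and put $U:=R_{V_g}(\zeta-\I g)G_g$. We claim that
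\begin{equation}\label{ext}
\|\chi_{\{|x|>\ell\}}U\|\leq Cg^{-2}.
\end{equation}
Let $\kappa$ and $k$ be the square roots of $\zeta$ and $\zeta-\I g$ in the upper half-plane. Their imaginary parts are comparable to $g$, and $|\kappa+k|\geq cg$.

Consider the radial case, and let $u$ be the radial part of $U$. The free radial equation at energy $\kappa^2$ has Hankel solutions $e_{\pm\kappa}(r)=\e^{\pm\I\kappa r}(1+\cO(1/r))$, with logarithmic derivatives $\pm\I\kappa+\cO(r^{-2})$. Let $\phi$ be the solution for the potential $V_0$ that is regular at the origin, normalised by its Cauchy data at a fixed radius. Outside $\supp V_0$ we have
$$\phi=A_-e_{-\kappa}+A_+e_\kappa,\qquad|A_\pm|\leq C,\quad|A_-|\geq c.$$
Indeed, if $A_-$ tended to zero along a sequence, we would obtain a non-zero solution of $\phi+R_0(E\pm\I0)V_0\phi=0$, contrary to regularity. Consequently $\phi'(\ell)/\phi(\ell)=-\I\kappa+\cO(\ell^{-2})$ and $\|\phi\|_{L^2(0,\ell)}\leq Cg^{-1/2}|\phi(\ell)|$. Green's formula, with $\phi$ on $(0,\ell)$ and with $e_k$ on $(\ell,\infty)$, gives
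\begin{align*}
u'(\ell)&=(-\I\kappa+\cO(\ell^{-2}))u(\ell)+\cO(g^{-1/2}),\\
u'(\ell)&=(\I k+\cO(\ell^{-2}))u(\ell)+\cO(g^{-1/2}).
\end{align*}
Hence $|u(\ell)|+|u'(\ell)|\leq Cg^{-3/2}$. Multiply the equation for $u$ by $\overline u$, integrate over $(\ell,\infty)$ and take imaginary parts. This yields
$$\tfrac g2\|u\|^2_{L^2(\ell,\infty)}\leq|u(\ell)u'(\ell)|+\|u\|_{L^2(\ell,\infty)},$$
and~\eqref{ext} follows.

For $d=1$ and general $V_0$ put $u:=U$, and let $\phi$ be the solution equal to $\e^{-\I\kappa x}$ to the left of $\supp V_0$. Again $|A_-|\geq c$. Green's formula on $(-\ell,\ell)$ gives the first relation above, with the additional error $\cO(\e^{-cL^2})(|u(-\ell)|+|u'(-\ell)|)$. The reflected relations hold at $-\ell$. On adding the estimates at the two ends, these errors are absorbed, and~\eqref{ext} follows as before.

Now $(H_{V_0}-\zeta)U=G_g-\I g\chi_{\{|x|>\ell\}}U$. For a fixed ball $B\supset\supp V_0$, \eqref{local} and the Combes--Thomas estimate for $R_0$ give $\|\chi_BR_{V_0}(\zeta)\chi_{\{|x|>\ell\}}\|\leq Cg^{-1}\e^{-cL^2}$. By~\eqref{ext}, $\chi_B(U-R_{V_0}(\zeta)G_g)\to0$ uniformly in $\zeta$. For $v\in L^2(B)$ we can therefore apply Lemma~\ref{glue} to
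$$F_g(\zeta):=(v,R_{V_0}(\zeta)G_g),\qquad\Phi_g(\zeta):=(v,R_{V_g}(\zeta-\I g)G_g).$$
Here $\Phi_g$ is holomorphic for $\im\zeta<g$ because $G_g\in\cN(V_g)$, and the growth bounds come from Lemma~\ref{apriori}. We obtain $(v,J_G(E))=0$ almost everywhere on $[E_1,E_2]$. Since $v$, $B$ and the interval are arbitrary, Lemma~\ref{liouville} gives $G=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm2}}]
i) The radial potentials with $\im V\leq0$ form a closed subset $\mathcal C$ of $\cV_p$. Regular potentials are dense in it. Indeed, if $V\in\mathcal C$ is supported in $B(0,r)$ and $\delta>0$, then $\tau(V-\I\delta\chi_{B(0,r)})\in\mathcal C$ for all $\tau$ near $1$, and Lemma~\ref{regular} applies. By Lemma~\ref{ball}, $\cU(f,\eps)\cap\mathcal C$ is dense in $\mathcal C$ whenever $f$ lies in a sector. Countably many such $f$ span a dense subspace of $L^2(\R^d)$. By Baire's theorem, complete potentials are dense in $\mathcal C$; in particular, they exist arbitrarily close to $0$.

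A complete potential is not real, by the spectral theorem. If it had a negative eigenvalue, a corresponding eigenfunction in some sector would vanish almost everywhere on $\{\im V\neq0\}$. This is impossible for a non-zero solution of the radial equation.

ii) Since $V$ is bounded, we may assume $2\leq p<d$. For a Schwartz function $f$, H\"older's inequality and the dispersive estimate give $\|V\e^{\I tH_0}f\|\leq C\langle t\rangle^{-d/p}$. As $\e^{-\I tH_V}$ is a contraction for $t\geq0$, Cook's argument shows that
$$G:=\lim_{t\to\infty}\e^{-\I tH_V}\e^{\I tH_0}f\quad\text{exists and}\quad\|G-f\|\leq\int_0^\infty\|V\e^{\I tH_0}f\|\,\rd t.$$
Replacing $f\neq0$ by $\e^{\I sH_0}f$ with $s$ large, we get $G\neq0$. For a root vector $\psi$, the vectors $\e^{-\I tH_V}\psi$, $t\geq0$, form a bounded subset of a finite-dimensional space, while $\e^{\I tH_0}f$ tends weakly to zero. So $(\psi,G)=0$, and $V$ is not complete.
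\end{proof}

\begin{rem}
Theorem~\ref{thm1} covers every exponent, including the endpoint. Theorem~\ref{thm2} leaves open the case $p=d\geq2$ and, for $d=2$, the range $3/2<p<2$. We do not claim that the eigenfunctions form a basis.
\end{rem}

\end{document}
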